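\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\usepackage[left=1.25in,right=1.25in,top=1.1in,bottom=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sn}{\mathbb S^{n-1}}
\newcommand{\cK}{\mathcal K}
\newcommand{\cH}{\mathcal H}
\newcommand{\V}{\operatorname{V}}

\title[A short proof of the B\'ezout characterization of simplices]
{A short proof that the B\'ezout inequality for mixed volumes characterizes simplices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Langharst and Wang recently confirmed the conjecture of Soprunov and Zvavitch that only simplices satisfy the B\'ezout inequality for mixed volumes. We give a short proof of their theorem, including its characterizations by longest chords and relative inradii. The proof tests the inequality on a single pair of bodies in each direction. Apart from basic properties of mixed volumes and boundary points, it uses only Minkowski's first inequality and its equality case.
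\end{abstract}

\maketitle

\section{Introduction}

Fenchel's inequality bounds a mixed volume of three convex bodies $A,B,K\subset\R^n$ in terms of mixed volumes involving two of them at a time:
\[
\V_n(K)\,\V_n(K[n-2],A,B)\leq 2\V_n(K[n-1],A)\,\V_n(K[n-1],B).
\]
Soprunov and Zvavitch \cite{SZ16} found that the factor $2$ can be dropped if $K$ is a simplex:
\begin{equation}\label{eq:bezout}
\V_n(K)\,\V_n(K[n-2],A,B)\leq \V_n(K[n-1],A)\,\V_n(K[n-1],B).
\end{equation}
This is called the \emph{B\'ezout inequality} because, for the standard simplex and Newton polytopes $A,B$, it bounds the degree of the intersection of two hypersurfaces by the product of their degrees. They proposed the following converse.

\begin{conjecture}[\cite{SZ16}]\label{conj}
For $n\geq2$, no full dimensional convex body $K\subset\R^n$ other than a simplex satisfies \eqref{eq:bezout} for all convex bodies $A,B$.
\end{conjecture}

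It was shown in \cite{SZ16} that such a body $K$ is indecomposable under Minkowski addition, which settles the planar case. Saroglou, Soprunov and Zvavitch treated polytopes \cite{SSZ16} and dimension three \cite{SSZ19}, and Szusterman \cite{SM24,SM26} obtained further necessary conditions. Langharst and Wang \cite{LW26} then gave two proofs of the conjecture in all dimensions.

The purpose of this paper is to give a simpler proof of their full result. To state it, let $\ell_K(u)$ be the maximal length of a segment in $K$ with direction $u$. For a full dimensional convex body $M$, the relative inradius $r(K,M)$ is the largest $t$ such that $K$ contains a translate of $tM$.

\begin{theorem}[Langharst--Wang \cite{LW26}]\label{thm}
Let $n\geq2$ and let $K\subset\R^n$ be a full dimensional convex body. The following five conditions are equivalent.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*,itemsep=2pt]
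\item $K$ is a simplex.
\item Every pair of convex bodies $A,B\subset\R^n$ satisfies \eqref{eq:bezout}.
\item The pair $A=[0,x]$, $B=K\cap(K-x)$ satisfies \eqref{eq:bezout} whenever $0\neq x\in\operatorname{int}(K+(-K))$.
\item All unit vectors $u$ satisfy
\begin{equation}\label{eq:chord}
\ell_K(u)\,\V_n(K[n-1],[0,u])=\V_n(K).
\end{equation}
\item All full dimensional convex bodies $M$ satisfy
\begin{equation}\label{eq:inradius}
r(K,M)\,\V_n(K[n-1],M)=\V_n(K).
\end{equation}
\end{enumerate}
\end{theorem}

Conjecture~\ref{conj} is the implication (ii)$\Rightarrow$(i). As noted in \cite{LW26}, the version in \cite{SZ16} with more than two test bodies follows on setting all but two of them equal to $K$.

Since (iii) is a special case of (ii), the work lies in (iii)$\Rightarrow$(iv)$\Rightarrow$(i), which occupies Section~\ref{sec:chords}. Section~\ref{sec:inradii} supplies the remaining implications (i)$\Rightarrow$(ii) and (i)$\Rightarrow$(v)$\Rightarrow$(iv), each of which takes a few lines.

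Both proofs in \cite{LW26} apply \eqref{eq:bezout} along a one-parameter family of bodies and integrate the result, by the layer cake formula or by Alexandrov's variational formula. We use one pair $A=[0,x]$, $B=K\cap(K-x)$ instead. Although $A+B$ is usually smaller than $K$, the two have the same mixed volume with $n-1$ copies of $B$. If $x$ is short, this identity and \eqref{eq:bezout} force equality in Minkowski's first inequality. Hence $B$ is homothetic to $K$, and (iv) can be read off. The argument is thus close in spirit to the indecomposability theorem \cite[Thm.~3.3]{SZ16}, which concerns pairs with $A+B=K$. The test pairs, and the inclusions and estimates leading to \eqref{eq:order} and \eqref{eq:upper} below, come from \cite[Section~3]{LW26}. The new step is the chain \eqref{eq:chain}, which replaces the integration. It also shows that one short vector $x$ in each direction suffices in (iii).

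The characterization (iv) goes back, in an equivalent form, to Martini \cite{Mar89}. In \cite{LW26} it is deduced from the Rogers--Shephard characterization of simplices \cite{RS57}. We use neither result, and show directly that (iv) makes the affine functions defining the tangent hyperplanes of $K$ linearly independent. There are then at most $n+1$ of them. Finally, (v) reduces to (iv), so inner parallel bodies, the Alexandrov--Fenchel inequality and a separate argument for polytopes are not needed.

\section{Preliminaries}\label{sec:prelim}

Everything in this section is standard; our reference is \cite{Sch14}. A convex body is a nonempty compact convex set. The convex bodies in $\R^n$ form the class $\cK^n$, and those with interior points form $\cK^n_n$. The support function of $K$ is $h_K(u)=\max_{y\in K}\langle y,u\rangle$.

\subsection{Mixed volumes}
The mixed volume $\V_n(K_1,\dots,K_n)$ is symmetric, and it is Minkowski linear, translation invariant and monotone in each argument. The symbol $K[k]$ stands for $k$ arguments equal to $K$, and $\V_n(K)=\V_n(K[n])$ is the volume. If $K$ contains a translate of $tM$ with $t\geq0$, these properties give $t\V_n(K[n-1],M)\leq\V_n(K)$. Thus \emph{the inequality ``$\leq$'' in \eqref{eq:chord} and \eqref{eq:inradius} holds for every $K$}, and only ``$\geq$'' will need proof.

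For $K,L\in\cK^n_n$, \emph{Minkowski's first inequality} \cite[Thm.~7.2.1]{Sch14} reads
\begin{equation}\label{eq:mink}
\V_n(K[n-1],L)^n\geq\V_n(K)^{n-1}\V_n(L),
\end{equation}
with equality if and only if $L=z+tK$ for some $z\in\R^n$ and $t>0$.

Let $A=[0,x]$ with $x\neq0$, and let $P$ be the orthogonal projection onto $x^\perp$. By \cite[Thm.~5.3.1]{Sch14},
\[
\V_n(K_1,\dots,K_{n-1},A)=\frac{|x|}{n}\V_{n-1}(PK_1,\dots,PK_{n-1}).
\]
So for $K,B\in\cK^n_n$ we have $\V_n(K[n-1],A)>0$, and \eqref{eq:mink} applied to $PK$ and $PB$ in $x^\perp$ becomes
\begin{equation}\label{eq:minkproj}
\V_n(K[n-2],A,B)^{n-1}\geq\V_n(K[n-1],A)^{n-2}\,\V_n(B[n-1],A).
\end{equation}
For $n=2$ this is an identity.

\subsection{Regular boundary points}
A boundary point $y$ of $K\in\cK^n_n$ is \emph{regular} if $K$ has exactly one outer unit normal $\nu_K(y)$ at $y$. We denote by $U(K)$ the set of all these normals. Almost every boundary point is regular with respect to the Hausdorff measure $\cH^{n-1}$, and
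\begin{equation}\label{eq:boundary}
\V_n(K[n-1],L)=\frac1n\int_{\partial K}h_L(\nu_K(y))\,d\cH^{n-1}(y),\qquad L\in\cK^n;
\end{equation}
see \cite[Sections~2.2, 4.2 and~5.1]{Sch14}. Note that a set of full measure in $\partial K$ is dense in $\partial K$.

\begin{lemma}\label{lem:regular}
Let $K\in\cK^n_n$.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*,itemsep=2pt]
\item $K=\{z\in\R^n:\langle z,u\rangle\leq h_K(u)\text{ for all }u\in U(K)\}$.
\item If a convex body $L\subseteq K$ satisfies $\V_n(K[n-1],L)=\V_n(K)$, then $h_L=h_K$ on $U(K)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $z\notin K$, the interior of $\operatorname{conv}(K\cup\{z\})$ meets $\partial K$, and so contains a regular point $y$. The halfspace supporting $K$ at $y$ cannot contain this convex hull, so it omits $z$.

(b) By \eqref{eq:boundary}, the nonnegative function $(h_K-h_L)\circ\nu_K$ vanishes on a dense set of regular points. It is continuous on the set of regular points, because a limit of outer normals is an outer normal. Hence it vanishes at all of them.
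\end{proof}

\section{Intersections of translates and longest chords}\label{sec:chords}

Here we prove (iii)$\Rightarrow$(iv)$\Rightarrow$(i), and with it Conjecture~\ref{conj}. Throughout, $K\in\cK^n_n$.

\subsection{A mixed volume identity}
The following identity is a special case of a classical property of Wulff shapes due to Alexandrov (see \cite[Section~7.5]{Sch14}). We prove it directly.

\begin{lemma}\label{lem:identity}
Let $A=[0,x]$, and suppose that $B=K\cap(K-x)$ has interior points. Then $A+B\subseteq K$ and
\[
\V_n(B[n-1],K)=\V_n(B[n-1],A)+\V_n(B).
\]
\end{lemma}

\begin{proof}
Both $B$ and $B+x$ lie in $K$, so $A+B\subseteq K$ by convexity. Let $y$ be a regular boundary point of $B$ and put $u=\nu_B(y)$. The points $y$ and $y+x$ are not both interior to $K$, so $y+a\in\partial K$ for some $a\in\{0,x\}$. As $B+a\subseteq K$, any outer unit normal of $K$ at $y+a$ is also one of $B$ at $y$, and therefore equals $u$. Consequently
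\[
h_K(u)=\langle y+a,u\rangle\leq h_{A+B}(u)\leq h_K(u).
\]
Formula \eqref{eq:boundary} for the body $B$ now gives $\V_n(B[n-1],K)=\V_n(B[n-1],A+B)$.
\end{proof}

\subsection{Proof of \texorpdfstring{(iii)$\Rightarrow$(iv)$\Rightarrow$(i)}{(iii) => (iv) => (i)} in Theorem~\ref{thm}}
The first implication comes from a statement about a single test pair.

\begin{proposition}\label{prop:pair}
Let $p,q\in K$ be distinct and put $x=(q-p)/n$. If $A=[0,x]$ and $B=K\cap(K-x)$ satisfy \eqref{eq:bezout}, then $B$ is homothetic to $K$ and \eqref{eq:chord} holds for $u=x/|x|$.
\end{proposition}

\begin{proof}
Rescale so that $\V_n(K)=1$, and set
\[
\alpha=\V_n(K[n-1],A)>0,\qquad \beta=\V_n(K[n-1],B),\qquad t=\V_n(B)^{1/n}.
\]
The body $(1-\frac1n)K+\frac1np$ and its translate by $x$, which is $(1-\frac1n)K+\frac1nq$, both lie in $K$. So the former lies in $B$, and $t\geq1-\frac1n$. Moreover, $t\leq\beta$ by \eqref{eq:mink}, and $\alpha+\beta\leq1$ because $A+B\subseteq K$. Thus
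\begin{equation}\label{eq:order}
1-\tfrac1n\leq t\leq\beta\leq1-\alpha.
\end{equation}
The hypothesis says that $\V_n(K[n-2],A,B)\leq\alpha\beta$. Inserting this in \eqref{eq:minkproj} gives
\begin{equation}\label{eq:upper}
\V_n(B[n-1],A)\leq\beta^{n-1}\alpha.
\end{equation}
Therefore
\begin{equation}\label{eq:chain}
\begin{aligned}
t^{n-1}(1-t)
&\leq\V_n(B[n-1],K)-\V_n(B) &\qquad&\text{by \eqref{eq:mink}}\\
&=\V_n(B[n-1],A) &&\text{by Lemma~\ref{lem:identity}}\\
&\leq\beta^{n-1}(1-\beta) &&\text{by \eqref{eq:upper} and \eqref{eq:order}}\\
&\leq t^{n-1}(1-t).
\end{aligned}
\end{equation}
The last step follows from \eqref{eq:order}, since $s^{n-1}(1-s)$ decreases on $[1-\frac1n,1]$.

Equality must hold throughout. In the first line it is equality in Minkowski's inequality, so $B=z+tK$ for some $z\in\R^n$. The second line then equals $t^{n-1}\alpha$, whence $\alpha=1-t$. The inclusion $A+B\subseteq K$ now reads
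\[
A+z+tK\subseteq\alpha K+tK,
\]
and comparing support functions gives $A+z\subseteq\alpha K$. Hence
\[
\ell_K(u)\geq\frac{|x|}{\alpha}=\frac{1}{\V_n(K[n-1],[0,u])},
\]
which is the required half of \eqref{eq:chord}.
\end{proof}

\begin{proof}[Proof of \textup{(iii)}$\Rightarrow$\textup{(iv)}]
Given a unit vector $u$, choose $p,q\in K$ with $q-p$ a positive multiple of $u$. The origin is interior to $K+(-K)$ and $n\geq2$, so $x=(q-p)/n$ is interior as well. By (iii), Proposition~\ref{prop:pair} applies.
\end{proof}

For the second implication we apply (iv) to chords that start at regular points.

\begin{proof}[Proof of \textup{(iv)}$\Rightarrow$\textup{(i)}]
For $u\in U(K)$, consider the affine function
\[
f_u(y)=h_K(u)-\langle y,u\rangle,
\]
which is nonnegative on $K$. Fix $u\in U(K)$. Choose a regular point $p$ with $\nu_K(p)=u$, and a point $q_u\in K$ at which $f_u$ attains its maximum over $K$. Then $f_u(p)=0<f_u(q_u)$. The slab $\{0\leq f_u\leq f_u(q_u)\}$ contains $K$, and contains no segment parallel to $[p,q_u]$ of greater length. Hence $[p,q_u]$ is a longest chord in its direction, and (iv) gives
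\[
\V_n(K[n-1],[p,q_u])=\V_n(K).
\]
By Lemma~\ref{lem:regular}(b), each $f_w$ with $w\in U(K)$ vanishes at $p$ or at $q_u$. Since $p$ is regular, only $f_u$ vanishes at $p$. We have shown that
\[
f_u(q_u)>0\qquad\text{and}\qquad f_w(q_u)=0\quad\text{for all }w\in U(K)\setminus\{u\}.
\]
As $u$ was arbitrary, the functions $f_u$, $u\in U(K)$, are linearly independent. The space of affine functions on $\R^n$ has dimension $n+1$, so $U(K)$ has at most $n+1$ elements. By Lemma~\ref{lem:regular}(a), $K$ is an $n$-dimensional polytope with at most $n+1$ facets, that is, a simplex.
\end{proof}

\section{Relative inradii}\label{sec:inradii}

It remains to prove (i)$\Rightarrow$(ii) and (i)$\Rightarrow$(v)$\Rightarrow$(iv). The first of these is due to Soprunov and Zvavitch \cite{SZ16}. We recall the argument in the form given in \cite[Section~4]{SSZ19}, since it yields (v) at the same time.

\begin{proof}[Proof of \textup{(i)}$\Rightarrow$\textup{(ii)} and \textup{(i)}$\Rightarrow$\textup{(v)}]
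Let $K$ be a simplex and let $M\in\cK^n$. Translate each of the $n+1$ halfspaces defining $K$ until it supports $M$. The new halfspaces intersect in a set $z+\lambda K\supseteq M$ with $\lambda\geq0$, whose support function agrees with $h_M$ on $U(K)$. By \eqref{eq:boundary},
\[
\V_n(K[n-1],M)=\lambda\V_n(K).
\]
For every $B\in\cK^n$, monotonicity gives $\V_n(K[n-2],M,B)\leq\lambda\V_n(K[n-1],B)$, which is \eqref{eq:bezout} with $A=M$. If $M$ is full dimensional, then $\lambda>0$ and $\lambda^{-1}(M-z)\subseteq K$. So $r(K,M)\geq1/\lambda$, which is the required half of \eqref{eq:inradius}.
\end{proof}

\begin{proof}[Proof of \textup{(v)}$\Rightarrow$\textup{(iv)}]
Let $u$ be a unit vector and let $M=[0,u]+\varepsilon K$ with $\varepsilon>0$. Since $M$ contains a translate of $[0,u]$, we have $r(K,M)\leq\ell_K(u)$. Thus (v) gives
\[
\V_n(K)\leq\ell_K(u)\bigl(\V_n(K[n-1],[0,u])+\varepsilon\V_n(K)\bigr).
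\]
Letting $\varepsilon\to0$ proves \eqref{eq:chord} and completes the proof of Theorem~\ref{thm}.
\end{proof}

\end{document}
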